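\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Co}{Corollary}
\newtheorem{Df}{Definition}
\newtheorem{Ex}{Example}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\p{\varphi}
\def\G{\mathfrak g}
\def\pf{\noindent{\bf Proof. }}

\begin{document}

\begin{center}
{\LARGE\bf Binary Lie algebras and their Malcev quotients.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{ABSTRACT}

We prove that every finite dimensional binary Lie algebra over a field of characteristic $\neq 2,3$ has a nilpotent ideal whose quotient is a Malcev algebra. In particular, a semisimple binary Lie algebra of characteristic $p>3$ is a Malcev algebra, and so comes from a Lie algebra with triality. We obtain the classification of the simple finite dimensional binary Lie algebras over an algebraically closed field of characteristic $p>3$. We also show that a simple locally finite binary Lie algebra is either a Lie algebra or 7-dimensional over its centroid.

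\section{Introduction.}

Malcev \cite{Ma} introduced two classes of anticommutative algebras as tangent algebras of analytic loops. Put
$$J(x,y,z)=(xy)z+(yz)x+(zx)y.$$
Diassociative loops give the {\em binary Lie algebras}, in which any two elements generate a Lie subalgebra. By a theorem of Gainov \cite{Ga}, in characteristic $\neq 2$ these are the anticommutative algebras with the identity
\begin{equation}\label{BL}
J(x,y,xy)=0.
\end{equation}
Moufang loops give the smaller class of {\em Malcev algebras}, defined by
\begin{equation}\label{Mal}
J(x,y,xz)=J(x,y,z)x.
\end{equation}

The simple Malcev algebras were determined by Kuzmin \cite{Ku2} and Filippov \cite{Fi}. Mikheev \cite{Mi} and Grishkov \cite{Gr3} connected Malcev algebras with Lie algebras with triality, and in \cite{Gr3} the structure theory of the former is derived from that of the latter. This method does not apply to an algebra which is only known to satisfy (\ref{BL}). It is therefore a basic question how far a binary Lie algebra can be from a Malcev algebra.

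In characteristic 0, Grishkov proved that a finite dimensional semisimple binary Lie algebra is a Malcev algebra \cite{Gr1}, and extended Lie's theorem to the solvable case \cite{Gr2}. Abdelwahab and Kaygorodov \cite{AK} recently classified the finite dimensional simple binary Lie superalgebras over $\mathbb C$. On the other hand, Grishkov, Shestakov and Rasskazova \cite{GSR} constructed a prime binary Lie algebra which is not a Malcev algebra. In characteristic $p>3$ the question has, to our knowledge, remained open even for simple finite dimensional algebras (compare the problems on binary Lie algebras in \cite{Dn}). We answer it for all finite dimensional algebras.

For a binary Lie algebra $B$ let $D(B)$ be the ideal generated by all elements
$$J(x,y,xz)-J(x,y,z)x .$$
It is the smallest ideal with a Malcev quotient. The main result of the paper is the following.

\begin{Th}\label{main}
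Let $B$ be a finite dimensional binary Lie algebra over a field of characteristic $\neq 2,3$. Then the operators of multiplication of $B$ by elements of $D(B)$ generate a nilpotent associative algebra. In particular, the ideal $D(B)$ is nilpotent, and $B$ is a Malcev algebra if it is semisimple.
\end{Th}

The resulting classifications are given in Theorems 2 and 3. The proof of Theorem \ref{main} is the same in all admissible characteristics. It uses neither the results of \cite{Gr1} nor any classification of simple algebras.

In the second section we study the root spaces of one element $x$. We call a nonzero root singular if multiplication by $x$ fails to be a derivation on its root space. In the third section we show that, in any Lie subalgebra which detects a singular root $\a$, the number $\a^2$ is the value at $x$ of an invariant quadratic form.

The main step is made in the fourth section. Two generic elements of $B$ generate a Lie algebra, and we use this to extend the quadratic form to the whole of $B$. Invariant forms vanish on $D(B)$, so the elements of $D(B)$ have no singular roots. In the fifth section we deduce Theorem \ref{main}. The last section contains the applications. We do not treat characteristic 3, or simple algebras which are not locally finite.

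Throughout, $F$ is a field of characteristic $\neq 2,3$ and $B$ is a binary Lie algebra over $F$. The identity (\ref{BL}) is preserved by extension of scalars. We write $L_uv=uv$, so that
$$J(u,v,w)=(L_{uv}-[L_u,L_v])w .$$
Until the proof of Theorem \ref{main}, $F$ is algebraically closed and $B$ is finite dimensional. We twice use the fact that a multilinear map is zero if, among three of its arguments, it is symmetric in one pair and skew-symmetric in another.

\section{Root spaces.}

In this section we determine where the Jacobi identity can fail on the root spaces of an element. Such decompositions are a standard tool in the subject (see \cite{Ku1}, \cite{Gr1}), and we prove everything that we use.

Linearization of (\ref{BL}) in $y$ gives
\begin{equation}\label{lin}
J(x,xy,z)=J(x,y,xz).
\end{equation}
Put
$$\eta(u,v,z,w)=J(uv,z,w)+J(u,v,zw).$$
This map is skew-symmetric in $u,v$ and in $z,w$, and by (\ref{lin}) it vanishes for $z=u$. Hence {\em $\eta$ is alternating in all four arguments.}

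Fix $x\in B$, put $X=L_x$, and let $B=\bigoplus_{\a\in F}B_\a$ be the decomposition into generalized eigenspaces of $X$. For an $X$-invariant subspace $V$ we write $V_\a=V\cap B_\a$. Let $\theta(y,z)=J(x,y,z)$. Then
\begin{equation}\label{th}
\theta(y,z)=(Xy)z+y(Xz)-X(yz),\qquad \theta(Xy,z)=\theta(y,Xz).
\end{equation}
In particular, the subspace
$$C=C(x)=\{y\in B\mid \theta(y,B)=0\}$$
is $X$-invariant.

\begin{Df}
An element $\a\neq 0$ of $F$ is a {\bf singular root} of $x$ if $B_\a\not\subseteq C$.
\end{Df}

Define commuting operators $a,b,c$ on trilinear maps $T(y,z,w)$ by
$$aT=T(Xy,z,w),\qquad bT=T(y,Xz,w),\qquad cT=T(y,z,Xw).$$
Suppose that $y,z,w$ run over $X$-invariant subspaces of $B_\a,B_\b,B_\g$. Then a polynomial $f(a,b,c)$ is an invertible operator whenever $f(\a,\b,\g)\neq0$. Put
$$j=J(y,z,w),\quad t_1=\theta(y,zw),\quad t_2=\theta(z,wy),\quad t_3=\theta(w,yz).$$
Since $\eta(x,y,z,w)$ is invariant under cyclic permutations of $y,z,w$, we have
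\begin{equation}\label{three}
aj+t_1=bj+t_2=cj+t_3 .
\end{equation}

\begin{Le}\label{L1}
(i) If $\a\neq\b$, then $\theta(B_\a,B_\b)=0$ and $B_\a B_\b\subseteq B_{\a+\b}$. Also $C_\a B_\a\subseteq B_{2\a}$ for every $\a$.

(ii) If $\a,\b,\g$ are distinct, then $J(B_\a,B_\b,B_\g)=0$. If $\b,\g$ are distinct and nonzero, then $B_\b B_\g\subseteq C$.

(iii) If $y,z\in B_\a$, $w\in B_\g$ and $\g\neq 0,\a$, then
$$J(Xy,z,w)-J(y,z,Xw)=\theta(w,yz).$$
\end{Le}

\pf
(i) The first assertion follows from the second formula in (\ref{th}). By the first formula, $X$ satisfies the Leibniz rule on any pair of $X$-invariant subspaces on which $\theta$ vanishes. This gives both inclusions.

(ii) Consider (\ref{three}) on $B_\a\times B_\b\times B_\g$ with $\a,\b,\g$ distinct. By (i), the maps $t_1,t_2,t_3$ can be nonzero only if $\a=\b+\g$, $\b=\g+\a$, $\g=\a+\b$, respectively. At most one of these equalities holds. So two of the $t_i$ vanish, say $t_2=t_3=0$. Then $(b-c)j=0$, whence $j=0$ and $t_1=0$.

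If $\b,\g$ are distinct and nonzero, we may take $\a=\b+\g$. We get $\theta(B_{\b+\g},B_\b B_\g)=0$, and by (i) this means that $B_\b B_\g\subseteq C$.

(iii) Here $t_1=0$, by (ii) if $\a\neq0$ and by (i) if $\a=0$. Now apply (\ref{three}). $\Box$

\begin{Le}\label{L2}
Let $\a\neq0$, $h\in B_0$ and $y,z\in B_\a$. Then

(i) $\theta(hy,z)=\theta(y,hz)$;

(ii) $J(hy,z,w)=J(y,hz,w)$ for all $w\in B_{2\a}$;

(iii) $(B_\a C_{-\a})B_\a\subseteq C$.
\end{Le}

\pf
(i) Consider (\ref{three}) on $B_\a\times B_\a\times B_0$. We have to prove that the map
$$s=t_1-t_2=(b-a)j$$
is zero. From (\ref{th}) and Lemma \ref{L1}(i) we obtain
$$(a-b)t_1=ct_1,\qquad (a-b)t_2=-ct_2,\qquad (a+b-c)t_3=\theta(w,\theta(y,z)).$$
The last expression is annihilated by $a-b$, and $a+b-c$ is invertible. Hence $(a-b)t_3=0$. Applying $a-b$ to $t_1-t_3=(c-a)j$ and to $t_2-t_3=(c-b)j$, we find
$$ct_1=(a-c)s,\qquad -ct_2=(b-c)s.$$
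Adding these gives $(a+b-3c)s=0$. Since $2\a\neq0$, we have $s=0$.

(ii) The roots $0,\a,3\a$ are distinct, so $J(h,y,zw)=0$ by Lemma \ref{L1}. Thus $J(hy,z,w)=\eta(h,y,z,w)$, which is skew-symmetric in $y,z$.

(iii) Let $u\in C_{-\a}$ and $v,m\in B_\a$. By Lemma \ref{L1}(iii), $(a-c)j=0$ on $B_\a\times B_\a\times C_{-\a}$. Therefore $J(v,m,u)=0$, that is,
$$(vm)u+(mu)v=(vu)m .$$
By Lemma \ref{L1}(i), the component of $(vm)u$ in $B_\a$ lies in $B_{2\a}C_{-\a}$. This space is contained in $C$ by Lemma \ref{L1}(ii), because $2\a\neq-\a$. So $\theta(y,(vu)m)$ is symmetric in $v,m$. By (i) it is skew-symmetric in $y,m$. Hence it is zero. $\Box$

\begin{Ex}
{\rm Let $B$ have the basis $e_1,\dots,e_4$ and the nonzero products
$$e_1e_2=e_2,\quad e_1e_3=e_3,\quad e_1e_4=\l e_4,\quad e_2e_3=e_4 .$$
This is a well known binary Lie algebra. We have $J(e_1,e_2,e_3)=(2-\l)e_4$, and $D(B)=Fe_4$ for $\l\neq 2,-1$. If $\l\neq2$ and $\xi_1\neq0$, then $\xi_1$ is a singular root of $x=\sum\xi_ie_i$. It is a linear function of $x$.

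In the simple 7-dimensional Malcev algebra, a non-nilpotent element $x$ has two singular roots $\pm\sqrt{q(x)}$, where $q$ is proportional to the norm form. We shall see that a singular root always depends on $x$ in one of these two ways.}
\end{Ex}

\section{Singular roots in Lie subalgebras.}

In this section we study a Lie subalgebra of $B$ which contains $x$. We find a linear form on it which generates a very small submodule of the coadjoint module.

\begin{Df}
A quadratic form $q$ on an anticommutative algebra is {\bf invariant} if $(u,uv)=0$ for all $u,v$. Here $(\ ,\ )$ is the symmetric bilinear form with $(u,u)=q(u)$.
\end{Df}

\begin{Prop}\label{P1}
Let $\G$ be a Lie subalgebra of $B$ containing $x$. Suppose that $\a\neq0$ and $\G_\a\not\subseteq C$. Then there is an invariant quadratic form $Q$ on $\G$ such that $Q(x)=\a^2$ and, for every $u\in\G$, $Q(u)$ is an eigenvalue of $L_u^2$ on $\G$.
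\end{Prop}

\pf
Since $\G$ is a Lie algebra, $\G_\b\G_{\b'}\subseteq\G_{\b+\b'}$ for all $\b,\b'$. Put $\g=\a/2$. As the characteristic is not 2 or 3, neither $-\a$ nor $-\g$ belongs to $\{0,\a,\g\}$.

\medskip
{\em Step 1. The forms $\p$ and $\chi$.}
By Lemma \ref{L2}(i), the nonzero space $V=\G_\a/(\G_\a\cap C)$ is a $\G_0$-module. Lemma \ref{L1}(iii) gives $(a-c)j=0$ on $\G_0\times\G_0\times B_\a$, because $\theta(B_\a,\G_0)=0$. Therefore $L_{hh'}=[L_h,L_{h'}]$ on $B_\a$ for $h,h'\in\G_0$. By Lemma \ref{L2}(i), the left side is self-adjoint with respect to $\theta$ and the right side is skew-adjoint. Hence $\G_0^2$ annihilates $V$.

So $\G_0$ acts on $V$ by commuting operators. Thus there are linear forms $\p\neq0$ on $\G_\a$ and $\chi$ on $\G_0$ with
$$\p(\G_\a\cap C)=0,\qquad \p(hy)=\chi(h)\p(y)\quad(h\in\G_0,\ y\in\G_\a).$$
Clearly $\chi(\G_0^2)=0$ and $\chi(x)=\a$. Extend $\p$ and $\chi$ by zero to the other root spaces of $\G$, and fix $e\in\G_\a$ with $\p(e)=1$.

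Let $\Omega(u,v)=\p(u_\g v_\g)$, where $u_\g$ denotes the component of $u$ in $\G_\g$. By Lemma \ref{L1}(ii),
\begin{equation}\label{phi}
\p(uv)=\chi(u)\p(v)-\chi(v)\p(u)+\Omega(u,v)\qquad(u,v\in\G).
\end{equation}
In particular, $\p(\G_\b\G)=0$ unless $\b\in\{0,\a,\g\}$.

\medskip
{\em Step 2. For $h\in\G_0$ and $z,z'\in\G_\g$ we have}
\begin{equation}\label{Om}
\Omega(hz,z')=\Omega(z,hz')=\tfrac12\chi(h)\Omega(z,z').
\end{equation}
By the Jacobi identity, the first two terms add up to $\chi(h)\Omega(z,z')$. It remains to see that they are equal.

On $\G_\a$ the form $\p$ is a linear combination of forms $y\mapsto\ell(\theta(m,y))$ with $m\in B_\a$ and $\ell\in B^*$. Put $\rho_m(z,z')=J(z,z',m)$. By Lemma \ref{L1}(iii),
$$\theta(m,zz')=\rho_m(Xz,z')-\rho_{Xm}(z,z').$$
By Lemma \ref{L2}(ii), all operators $L_h$ with $h\in\G_0$ are self-adjoint on $\G_\g$ with respect to every $\rho_m$. The operator $[X,L_h]=L_{xh}$ on $\G_\g$ is then both self-adjoint and skew-adjoint, so $\rho_m([X,L_h]z,z')=0$. Hence $L_h$ is also self-adjoint with respect to $\rho_m(Xz,z')$. This proves (\ref{Om}).

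\medskip
{\em Step 3. Put $\psi(v)=\chi(ev)$. Then}
\begin{equation}\label{chi}
\chi(uv)=\p(u)\psi(v)-\p(v)\psi(u)\qquad(u,v\in\G).
\end{equation}
The form $\psi$ vanishes on all root spaces other than $\G_{-\a}$, and $\chi(\G_0^2)=0$. So it is enough to compute $\chi(vv')$ for $v\in\G_\b$, $v'\in\G_{-\b}$, $\b\neq0$. For $y\in\G_\a$ we have
\begin{equation}\label{jac}
\chi(vv')\p(y)=\p(v(v'y))-\p(v'(vy)).
\end{equation}
If $\b\neq\pm\a,\pm\g$, the right side is zero.

If $\b=\a$, the last term of (\ref{jac}) is zero. Taking $y=e$ gives $\chi(vv')=-\chi(v'e)\p(v)=\p(v)\psi(v')$.

Let $\b=\g$. Fix $v'\in\G_{-\g}$ and put $\kappa(z)=\chi(zv')$ for $z\in\G_\g$. Then (\ref{jac}) reads
$$\kappa(z)\p(y)=\Omega(z,v'y).$$
For $z,z'\in\G_\g$, this formula and (\ref{Om}) give
$$\tfrac12\kappa(z)\Omega(z,z')=\Omega(z,(zv')z')
=\Omega(z,z(v'z'))-\Omega(z,v'(zz'))=-\kappa(z)\Omega(z,z').$$
Here $\Omega(z,z(v'z'))=0$, since it is a multiple of $\Omega(z,z)$. As $3\neq0$, we get $\kappa(z)\Omega(z,z')=0$. For $z'=v'e$ this says that $\kappa(z)^2=0$. Thus $\chi(\G_\g\G_{-\g})=0$.

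The cases $\b=-\a,-\g$ follow by anticommutativity, and (\ref{chi}) is proved.

\medskip
{\em Step 4. We have}
\begin{equation}\label{psi}
\psi(uv)=\chi(v)\psi(u)-\chi(u)\psi(v)\qquad(u,v\in\G).
\end{equation}
If $w\in\G\cap C_{-\a}$, then $\psi(w)=\p((ew)e)=0$ by Lemma \ref{L2}(iii). Since $e\G_{-2\a}\subseteq C_{-\a}$ by Lemma \ref{L1}(ii), it follows that $\psi(e\G)=0$. Also $\p(eu)=-\chi(u)$ by (\ref{phi}). Now apply (\ref{chi}) to both terms of
$$\psi(uv)=\chi((eu)v)+\chi(u(ev)).$$

\medskip
{\em Step 5. The case $\psi\neq0$.}
Take $f\in\G_{-\a}$ with $\psi(f)=1$, so that $\chi(ef)=1$. For $z,z'\in\G_\g$, (\ref{Om}) gives
$$\tfrac12\Omega(z,z')=\p(z(ev))-\p(z(fv')),\qquad\mbox{where } v=fz',\ v'=ez'.$$
Expand the right side by the Jacobi identity:
$$\p((ze)v)+\p(e(zv))-\p((zf)v')-\p(f(zv')).$$
The first, third and fourth terms vanish, because $v,zf\in\G_{-\g}$ and $f\in\G_{-\a}$. The second equals $-\chi(zv)=0$. Hence $\Omega=0$.

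Let $\mathfrak s\simeq sl_2$ be the Lie algebra with basis $\bar h,\bar e,\bar f$ and products $\bar h\bar e=\bar e$, $\bar h\bar f=-\bar f$, $\bar e\bar f=\bar h$. Formulas (\ref{phi}), (\ref{chi}) and (\ref{psi}) say that
$$u\mapsto\chi(u)\bar h+\p(u)\bar e+\psi(u)\bar f$$
is a homomorphism of $\G$ onto $\mathfrak s$. The form $Q=\chi^2+2\p\psi$ is the pull-back of half the Killing form of $\mathfrak s$. It is invariant, $Q(x)=\a^2$, and $u$ acts on $\mathfrak s$ with eigenvalues $0,\pm\sqrt{Q(u)}$.

\medskip
{\em Step 6. The case $\psi=0$.}
Now $\chi(\G^2)=0$, so $Q=\chi^2$ is invariant and $Q(x)=\a^2$. We show that $\chi(u)$ is an eigenvalue of $L_u$ on $\G$.

Let $W\subseteq\G^*$ be spanned by $\chi$ and the forms $\p L_z=\Omega(z,\cdot)$, $z\in\G_\g$. These vanish on $\G_\a$, so $\p\notin W$. By (\ref{phi}),
$$\p L_u\in\chi(u)\p+W\qquad(u\in\G).$$
It is therefore enough to show that $WL_u\subseteq W$. We have $\chi L_u=0$, and for $z\in\G_\g$
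$$\p L_zL_u=\p L_{zu}+\p L_uL_z .$$
The first summand lies in $W$, since $\chi(zu)=0$. By (\ref{phi}) and (\ref{Om}), the second is
$$\chi(u)\p L_z-\tfrac12\Omega(u,z)\chi\in W.\qquad\Box$$

\section{Invariant forms.}

In this section we pass from Lie subalgebras to the whole algebra $B$. The point is that an eigenvalue of $L_x$ is an algebraic function of $x$, and such a function is quadratic if it is quadratic on a generic plane.

\begin{Prop}\label{P2}
Let $\a_0$ be a singular root of an element $x_0\in B$. Then there is an invariant quadratic form $q$ on $B$ with $q(x_0)=\a_0^2$.
\end{Prop}

\pf
Let $e_1,\dots,e_n$ be a basis of $B$. Put $x=\sum\xi_ie_i$ and $y=\sum\zeta_ie_i$, where the $\xi_i$ and $\zeta_i$ are independent variables. Let $k$ be an algebraic closure of $F(\xi)$, and $K$ an algebraic closure of $k(\zeta)$. We identify polynomials in $\xi$ with polynomial functions on $B$.

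\medskip
{\em Step 1. The generic element.}
Let $\a\in k$ be a singular root of $x$ in $B\otimes k$. We prove that $\a^2=q(x)$ for an invariant quadratic form $q$ on $B$, defined over $F$.

The projection of $B\otimes k$ onto $(B\otimes k)_\a/C_\a$ is a nonzero $k$-linear map, and the $\zeta_i$ are linearly independent over $k$. Hence the component $y_\a$ of $y$ in $B\otimes K$ does not lie in $C(x)$. Let $\G$ be the $K$-subalgebra generated by $x$ and $y$. It is a Lie algebra, and it contains $y_\a$, which is obtained from $y$ by applying a polynomial in $L_x$. Let $Q$ be the form on $\G$ given by Proposition \ref{P1}.

Consider the polynomial
$$R(x;T)=\det(T-L_x^2)\in F[\xi,T].$$
It is monic in $T$, and homogeneous if $T$ is given degree 2. We have $R(u;Q(u))=0$ for all $u\in\G$. The polynomial functions on $\G$ form a domain. So some irreducible factor $r\in F[\xi,T]$ of $R$, again monic and homogeneous, satisfies
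\begin{equation}\label{r}
r(u;Q(u))=0\qquad\mbox{for all }u\in\G .
\end{equation}
Write $r(x;T)=r_1(x;T^m)$, where $r_1$ is irreducible and separable in $T$. Here $m=1$, or $m$ is a power of the characteristic $p$.

The element $\a^{2m}$ is a simple root of $r_1(x;T)$. By Hensel's lemma there is a power series $\omega(\zeta)\in k[[\zeta]]$ with
$$r_1(x+y;\omega(\zeta))=0,\qquad \omega(0)=\a^{2m}.$$
Let $s$ be a new variable. Then $\omega(s\zeta)\in K[[s]]$ is a root of $r_1(x+sy;T)$. By (\ref{r}), so is the polynomial $Q(x+sy)^m\in K[s]$. The two roots have the same constant term, and this term is a simple root at $s=0$. Hence
$$\omega(s\zeta)=Q(x+sy)^m .$$
So the homogeneous components of $\omega$ of degree greater than $2m$ vanish, and $\omega$ is a polynomial.

Thus $T-\omega(\zeta)$ divides $r_1(x+y;T)$ in $k[\zeta,T]$. But $r_1$ is irreducible over the algebraically closed field $F$. It therefore stays irreducible over $k$, and also after translation by $x$. We conclude that $r_1=T-q$ for some $q\in F[\xi]$, and that
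$$q(u)=Q(u)^m\qquad(u\in\G).$$

Suppose that $m>1$. The coefficient of $s$ in $q(x+sy)=Q(x+sy)^m$ gives $\sum\zeta_i\,\partial q/\partial\xi_i=0$. Then $q$ is a $p$-th power in $F[\xi]$, and $r=T^m-q$ is reducible, a contradiction.

Hence $m=1$. Now $q$ is a quadratic form on $B$ whose extension to $\G$ is $Q$. In particular $q(x)=\a^2$ and $(x,xy)=0$. As $x$ and $y$ are generic, $q$ is invariant.

\medskip
{\em Step 2. Specialization.}
Let $\mu(x;t)$ be the minimal polynomial of $L_x$ on $(B\otimes F(\xi))/C(x)$. It is a monic divisor of the characteristic polynomial of $L_x$, so its coefficients lie in $F[\xi]$. The equalities
$$J(x,\mu(x;L_x)e_i,e_j)=0$$
are polynomial identities in $\xi$, and so they remain true for $x=x_0$. Thus $\mu(x_0;L_{x_0})B\subseteq C(x_0)$. Since $\a_0$ is a singular root of $x_0$, it follows that $\mu(x_0;\a_0)=0$.

The nonzero roots of $\mu(x;t)$ in $k$ are the singular roots of $x$. By Step 1, $\mu(x;t)$ divides a power of
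$$t\prod_i\,(t^2-q_i(x))$$
for some invariant forms $q_i$. As $\mu$ is monic, the division takes place in $F[\xi][t]$. Putting $x=x_0$ and $t=\a_0\neq0$, we obtain $\a_0^2=q_i(x_0)$ for some $i$. $\Box$

\medskip
The next observation is probably well known.

\begin{Le}\label{L3}
The ideal $D(B)$ lies in the radical of every invariant quadratic form on $B$.
\end{Le}

\pf
The trilinear form $(uv,w)$ is alternating, so the radical is an ideal. The form
$$(J(x,y,z),w)=(xy,zw)+(yz,xw)+(zx,yw)$$
is alternating too. Using (\ref{lin}) twice, we get
\begin{align*}
(J(x,y,z)x,w)&=(J(x,y,z),xw)=-(J(x,y,xw),z)\\
&=-(J(x,xy,w),z)=(J(x,xy,z),w)=(J(x,y,xz),w).
\end{align*}
Hence the generators of $D(B)$ lie in the radical. $\Box$

\medskip
From Proposition \ref{P2} and Lemma \ref{L3} we obtain

\begin{Co}\label{C1}
An element of $D(B)$ has no singular roots.
\end{Co}

\section{Nilpotency of the ideal $D(B)$.}

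In this section we prove Theorem \ref{main}. First we show that the non-nilpotent part of an element without singular roots is visible in Lie representations of $B$.

\begin{Prop}\label{P3}
Let $x\in B$ have no singular roots. Put
$$I_0=\sum_{\a\neq0}B_\a B_{-\a},\qquad I=I_0\oplus\bigoplus_{\a\neq0}B_\a .$$
Then $I$ and $I^2$ are ideals of $B$, and
$$J(B,B,I)\subseteq I^2,\qquad J(B,B,I^2)=0 .$$
\end{Prop}

\pf
We have $B_\a\subseteq C$ for $\a\neq0$. By Lemma \ref{L1}(i), $B_\a B_\b\subseteq B_{\a+\b}$ unless $\a=\b=0$. We claim that
\begin{equation}\label{eq}
J(B_\a,B_\b,B_\g)=0\qquad\mbox{unless }\a=\b=\g .
\end{equation}
By Lemma \ref{L1}(ii),(iii), only the case $\a=\b\neq0$, $\g=0$ needs attention. In this case $t_1=t_3=0$ in (\ref{three}), so $(a-c)j=0$ and $j=0$.

By (\ref{eq}) we have $B_0I_0\subseteq I_0$, and it follows that $I$ is an ideal. Let $v\in B_\a$, $v'\in B_{-\a}$ with $\a\neq0$, and let $h,h'\in B_0$. Using (\ref{eq}) again, we get
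$$J(vv',h,h')=\eta(v,v',h,h')=-\eta(v,h,v',h')=0 .$$
So $J(I_0,B,B)=0$. In particular $I_0\subseteq C_0$, and therefore
$$J(B_0,B,I)=0,\qquad J(B,B,I)=\sum_{\a\neq0}J(B_\a,B_\a,B_\a)\subseteq I^2 .$$
The first equality shows that $B_0$ acts on $I$ by derivations. As $B=B_0+I$, the space $I^2$ is an ideal of $B$.

The space $I^2$ is the sum of its root components. Its zero component lies in $I_0$. For $\a\neq0$, its $\a$-component is spanned by $I_0B_\a$ and by the spaces $B_\b B_{\a-\b}$ with $\b\neq0,\a$. It remains to show that $J(n,z,w)=0$ for $n$ in one of these spaces and $z,w\in B_\a$.

Let $v\in B_\b$ and $u\in B_{\a-\b}$, where $\b\neq0,\a$. Since $\eta(v,u,z,w)=-\eta(v,z,u,w)$,
\begin{equation}\label{prod}
J(vu,z,w)=-J(v,u,zw)-J(vz,u,w)-J(v,z,uw)=0 .
\end{equation}
Indeed, all three terms vanish by (\ref{eq}). For the first one, note that $\b=\a-\b=2\a$ would imply $3\a=0$.

Now let $v\in B_\b$, $v'\in B_{-\b}$ with $\b\neq0$, and let $y\in B_\a$. By (\ref{eq}),
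$$(vv')y=v(v'y)-v'(vy).$$
If $\b\neq\pm\a$, then (\ref{prod}) applies to both terms, and $J((vv')y,z,w)=0$. Otherwise we may assume that $\b=\a$. Then (\ref{prod}) applies to $v'(vy)$, and
$$J((vv')y,z,w)=J((yv')v,z,w).$$
So this expression is symmetric in $v,y$. By (\ref{eq}) it equals $\eta(vv',y,z,w)$, which is skew-symmetric in $y,z$. Hence it is zero. $\Box$

\medskip
We also need Engel's theorem for binary Lie algebras, which is due to Kuzmin \cite{Ku1}. We include a proof of the form that we use.

\begin{Le}\label{L4}
Let $H$ be a subalgebra of $B$ such that $L_h$ is nilpotent on $B$ for every $h\in H$. Then these operators generate a nilpotent associative algebra.
\end{Le}

\pf
We use induction on $\dim H$ and assume that $H\neq0$. A maximal proper subalgebra $H'$ of $H$ acts nilpotently on $B$, and hence on $H/H'$. So there is $x\in H\setminus H'$ with $xH'\subseteq H'$, and $H=H'+Fx$.

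Let $N$ be a composition factor of $B$ with respect to the operators $L_h$, $h\in H$. We must show that $HN=0$. The space
$$\Lambda=\{\l\in N^*\mid\l(H'N)=0\}$$
is nonzero. For $\l\in\Lambda$ and $h\in H'$ define $d_\l(h)\in N^*$ by $d_\l(h)(m)=\l(J(x,h,m))$. Then
$$d_\l(h)=-\l L_xL_h .$$

We claim that
\begin{equation}\label{d}
d_\l(h)L_u=d_\l(uh)\qquad(h\in H',\ u\in H).
\end{equation}
For $u=x$ this is (\ref{lin}). For $u\in H'$, note that $\l$ vanishes on $J(H',H',N)$. Hence
$$\l(J(x,h,um))=\l(\eta(x,h,u,m))=\l(\eta(h,u,x,m))=\l(J(x,uh,m)).$$

Suppose that $d_\l\neq0$ for some $\l\in\Lambda$. By (\ref{d}) and the irreducibility of $N$ we have $d_\l(H')=N^*$. So $\l=d_\l(h)=-\l L_xL_h$ for some $h\in H'$. Iterating and using (\ref{d}), we find
$$\l=(-1)^i\,d_\l\big((L_hL_x)^ih\big)\qquad\mbox{for all }i .$$
The Lie algebra generated by $x$ and $h$ is nilpotent by the classical Engel theorem. Hence $\l=0$, a contradiction.

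Thus $d_\l=0$ for all $\l\in\Lambda$, which means that $\Lambda L_x\subseteq\Lambda$. As $L_x$ is nilpotent, some nonzero $\l\in\Lambda$ vanishes on $HN$. So $HN\neq N$, and $HN=0$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
The formation of $D(B)$ commutes with extension of scalars, so we may assume that $F$ is algebraically closed. Let $x\in D(B)$. By Corollary \ref{C1}, Proposition \ref{P3} applies to $x$.

Let $N$ be $I/I^2$ or $I^2$. Then $J(B,B,N)=0$, that is, $u\mapsto L_u|_N$ is a homomorphism of $B$ into the Lie algebra $gl(N)$. Its image is a Lie algebra, so its kernel contains $D(B)$. Hence $L_x$ annihilates both $I/I^2$ and $I^2$, and $L_x^2I=0$.

For $\a\neq0$ the operator $L_x$ is invertible on $B_\a\subseteq I$. Therefore $B_\a=0$ for all $\a\neq0$, and $L_x$ is nilpotent. It remains to apply Lemma \ref{L4} to $H=D(B)$. $\Box$

\section{Applications to simple binary Lie algebras and to Lie algebras with triality.}

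In this section $F$ is again an arbitrary field of characteristic $\neq2,3$. An algebra is called semisimple if it has no nonzero solvable ideals. We use the following known results.

\medskip
(A) (Kuzmin \cite{Ku2}, Filippov \cite{Fi}.) A simple non-Lie Malcev algebra over $F$ is the commutator algebra $O_0$ of the elements of trace zero in an octonion algebra $O$ over its centroid.

(B) (Elduque \cite{El}.) A finite dimensional semisimple Malcev algebra over a perfect field of characteristic $\neq2,3$ is a direct sum of a semisimple Lie algebra and simple non-Lie Malcev algebras.

(C) (Block, Wilson, Strade, Premet; see \cite{PS}.) A finite dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$ is of classical, Cartan or Melikyan type.

\begin{Th}
Let $B$ be a finite dimensional binary Lie algebra over $F$.

(i) If $B$ is semisimple and $F$ is perfect, then $B$ is a direct sum of a semisimple Lie algebra and algebras $O_0$, where the $O$ are octonion algebras over finite extensions of $F$.

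(ii) If $B$ is simple and $F$ is algebraically closed of characteristic $p>3$, then $B$ is a simple Lie algebra of classical, Cartan or Melikyan type, or the simple 7-dimensional Malcev algebra.
\end{Th}

\pf
In both cases $D(B)=0$ by Theorem \ref{main}. Now apply (A), (B) and (C). $\Box$

\medskip
An algebra is locally finite if its finitely generated subalgebras are finite dimensional.

\begin{Th}
Let $B$ be a locally finite binary Lie algebra over $F$. Then $D(B)$ is locally nilpotent. If $B$ is simple, then it is a Lie algebra or an algebra $O_0$, of dimension 7 over its centroid.
\end{Th}

\pf
A finite subset of $D(B)$ lies in $D(B')$ for some finite dimensional subalgebra $B'$. By Theorem \ref{main} it generates a nilpotent algebra.

Let $B$ be simple and suppose that $D(B)\neq0$. Then $B=D(B)$ is locally nilpotent. Take $z\in B$ with $zB\neq0$. The ideal generated by $zB$ is $B$, so $z=Wz$, where $W$ is a linear combination of nonempty products of operators $L_u$. The finitely many elements $u$ which occur here generate, together with $z$, a nilpotent subalgebra. Hence $z=W^iz=0$ for large $i$, a contradiction. So $B$ is a Malcev algebra, and (A) applies. $\Box$

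\medskip
Finally we return to triality. Recall from \cite{Mi} and \cite{Gr3} that every Lie algebra with triality $L$ determines a Malcev algebra ${\cal F}(L)$. Conversely, every Malcev algebra $M$ is isomorphic to ${\cal F}({\cal G}(M))$ for a Lie algebra with triality ${\cal G}(M)$, which is finite dimensional if $M$ is. The split simple Lie algebra of type $D_4$ corresponds to the split simple 7-dimensional Malcev algebra. Together with Theorem \ref{main} and (A), this gives

\begin{Co}
Let $B$ be a finite dimensional binary Lie algebra over $F$. Then there is an exact sequence
$$0\longrightarrow D(B)\longrightarrow B\longrightarrow{\cal F}(L)\longrightarrow0,$$
where $D(B)$ is nilpotent and $L$ is a finite dimensional Lie algebra with triality. If $F$ is algebraically closed and $B$ is simple and not a Lie algebra, then $B\simeq{\cal F}(L)$ with $L$ simple of type $D_4$.
\end{Co}

\begin{thebibliography}{99}

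\bibitem{AK} H. Abdelwahab, I. Kaygorodov, Simple finite-dimensional binary Lie superalgebras, arXiv:2610.30386 (2026).

\bibitem{Dn} V. T. Filippov, V. K. Kharchenko, I. P. Shestakov (eds.), Dniester Notebook: unsolved problems in the theory of rings and modules, 4th ed., Novosibirsk, 1993.

\bibitem{El} A. Elduque, On semisimple Malcev algebras, Proc. Amer. Math. Soc. 107 (1989), 73--82.

\bibitem{Fi} V. T. Filippov, Central simple Malcev algebras, Algebra i Logika 15 (1976), 235--242.

\bibitem{Ga} A. T. Gainov, Identical relations for binary Lie rings, Uspekhi Mat. Nauk 12:3 (1957), 141--146.

\bibitem{Gr1} A. N. Grishkov, Structure and representation of binary-Lie algebras, Math. USSR-Izv. 17 (1981), 243--269.

\bibitem{Gr2} A. N. Grishkov, Lie's theorem for solvable binary Lie algebras, Algebra i Logika 20 (1981), 255--281.

\bibitem{Gr3} A. Grishkov, Lie algebras with triality, J. Algebra 266 (2003), 698--722.

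\bibitem{GSR} A. N. Grishkov, I. P. Shestakov, M. N. Rasskazova, New examples of binary Lie superalgebras and algebras, Algebra i Logika 60 (2021), 557--568.

\bibitem{Ku1} E. N. Kuzmin, On a class of anticommutative algebras, Algebra i Logika 6:4 (1967), 31--50.

\bibitem{Ku2} E. N. Kuzmin, Malcev algebras and their representations, Algebra i Logika 7:4 (1968), 48--69.

\bibitem{Ma} A. I. Malcev, Analytic loops, Mat. Sb. 36(78) (1955), 569--576.

\bibitem{Mi} P. O. Mikheev, On the embedding of Malcev algebras into Lie algebras, Algebra i Logika 31 (1992), 167--173.

\bibitem{PS} A. Premet, H. Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, J. Algebra 320 (2008), 3559--3604.

\end{thebibliography}

\end{document}
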